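\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathbf a}
\newcommand{\pf}{\noindent{\it\bfseries Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\title{\bf Chemotaxis--Stokes system with linear or fast $p$-Laplacian diffusion: global boundedness for every $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the three-dimensional chemotaxis--Stokes system with signal consumption and $p$-Laplacian cell diffusion in a bounded domain, large-data solutions are known to be globally bounded when $p>2$. For $p=2$, global regularity has recently been proved in the whole space, and in bounded domains without the fluid, with bounds on finite time intervals. For $p<2$ the diffusion is supercritical: it disappears at the scale on which a singularity would form.

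We prove that global strong solutions exist, are bounded uniformly in time, and converge to the constant equilibrium for all $1<p\le2$. No smallness, convexity or logistic damping is assumed. Boundedness therefore holds in the whole range $p>1$. The main step is a Liouville theorem for bounded ancient solutions of the chemotaxis--consumption system in $\R^3$, which is valid even when the cells do not diffuse at all.
\end{abstract}

\section{Introduction}

Aerobic bacteria suspended in a fluid swim towards oxygen, consume it, and stir the fluid by their weight. Tuval et al.\ \cite{Tuval} described this by equations for the cell density $n$, the oxygen concentration $c$, the fluid velocity $u$ and the pressure $\pi$. If inertia is neglected and the dispersal flux is $-|\nabla n|^{p-2}\nabla n$, the model reads
\begin{equation}\label{main}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\nabla\cdot(|\nabla n|^{p-2}\nabla n)-\chi\nabla\cdot(n\nabla c),\\
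&c_t+u\cdot\nabla c=\Delta c-nc,\\
&u_t+\nabla\pi=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0 .
\end{aligned}\right.
\end{equation}
The diffusion is slow for $p>2$, linear for $p=2$, and fast for $1<p<2$. In the last case the diffusivity tends to zero on steep gradients, where it is most needed to prevent aggregation.

For slow diffusion in bounded three-dimensional domains, boundedness was proved by Tao and Li \cite{TaoLi} for $p>\frac{23}{11}$, and by Jin \cite{Jin21} for $p>p^*\approx2.012$. Jin \cite{Jin26} then obtained global bounded strong solutions for every $p>2$ by a weighted second-order energy. The coercivity constant of that energy vanishes at $p=2$.

For linear diffusion, the entropy method \cite{DLM,Win12} gives global weak solutions in three dimensions, and Tao \cite{Tao} proved boundedness for the fluid-free system when $\chi\|c_0\|_{L^\infty}$ is small. Large-data regularity was recently obtained by Shi, Wang and Yang, for the Stokes coupling in $\R^3$ \cite{SWY1} and for the fluid-free system in bounded domains of any dimension \cite{SWY2}. Their bounds hold on finite time intervals. These results cover neither the Stokes coupling in a bounded domain nor boundedness uniformly in time.

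For $p<2$ we know of no large-data boundedness result for \eqref{main} in three dimensions. If the density reaches a height $N$ and the equations are rescaled so that it has height one, the $p$-Laplacian acquires the coefficient $N^{-3(2-p)/2}$. Thus the diffusion of the cells gives no help at the blow-up scale. In a related consumption model with prescribed boundary values of the signal, weak diffusion does permit blow-up; see \cite{Win26} and the result recalled there.

We settle the remaining range $1<p\le2$. Let $\Omega\subset\R^3$ be a bounded smooth domain with outward normal $\nu$, let $\chi>0$, and consider \eqref{main} with
\begin{equation}\label{bc}
(|\nabla n|^{p-2}\nabla n-\chi n\nabla c)\cdot\nu=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega,
\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}

\medskip
\noindent{$\bullet$ \bf Methodology: a Liouville theorem without cell diffusion.}

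Rescaling an unbounded solution removes the fluid and produces a bounded ancient solution of
\begin{equation}\label{lim}
n_t+\nabla\cdot(n\nabla c)=\kappa\Delta n,\qquad c_t=\Delta c-nc\qquad\text{in }\R^3\times(-\infty,0),
\end{equation}
with $\kappa=1$ if $p=2$ and $\kappa=0$ if $p<2$. The proof has two parts.

\smallskip
\textbf{(i) The signal of an ancient solution is constant (Proposition \ref{liouville}).}
At large scales $c$ is close to its supremum in the mean, so the consumption $nc$ is small. The same phenomenon at a terminal point, combined with an entropy estimate normalized by the density, is the key observation of \cite{SWY1,SWY2}. Our treatment of $\kappa=1$ adapts their argument. When $\kappa=0$ there is a new obstruction. A large mass may sit in a small hole where $c\approx0$, consuming almost nothing and not spreading. We exclude this by an exact balance law on the level sets of $ne^c$ (Lemma \ref{level}). A stopping-time argument then shows that a positive proportion of the time slices contain no hole at all (Lemma \ref{good}). We start the local entropy estimate on these slices, and finish by a decay iteration in the spirit of \cite{CKN}.

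\smallskip
\textbf{(ii) A small signal gradient prevents growth of the density.}
Part (i) and a Bernstein estimate give $|\nabla c|\le o(1)N^{1/2}c^{3/4}$. For $p<2$, consumption then dominates in the equation for $ne^c$, and a level-set iteration bounds $n$. For $p=2$ we use a duality argument.

\begin{assumption}\label{H}
$0\le n_0\in L^\infty(\Omega)\cap W^{1,p}(\Omega)$ and $\phi\in W^{1,\infty}(\Omega)$. For every $r>1$, $0\le c_0\in W^{2,r}(\Omega)$ with $\partial_\nu c_0=0$, and $u_0\in W^{2,r}(\Omega)\cap W_0^{1,r}(\Omega)$ with $\nabla\cdot u_0=0$.
\end{assumption}

Write $\fl(\xi)=|\xi|^{p-2}\xi$, $\Delta_pn=\nabla\cdot\fl(\nabla n)$ and $\Omega^t=\Omega\times(t,t+1)$, and let $A$ be the Stokes operator.

\begin{theorem}[Main theorem]\label{thm}
Let $1<p\le2$ and let Assumption \ref{H} hold. Then \eqref{main}--\eqref{bc} has a global strong solution such that, for all $\beta\in(\frac34,1)$ and $r>1$,
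\begin{align}
&\sup_{t>0}\big(\|n\|_{L^\infty}+\|(c,u)\|_{W^{1,\infty}}+\|\nabla n\|_{L^p}+\|A^\beta u\|_{L^2}\big)<\infty,\label{b1}\\
&\sup_{t>0}\big(\|(n_t,\Delta_pn,D\fl(\nabla n))\|_{L^2(\Omega^t)}+\|\nabla n\|_{L^{2p}(\Omega^t)}
+\|(c,u)\|_{W^{2,1}_r(\Omega^t)}+\|\nabla\pi\|_{L^r(\Omega^t)}\big)<\infty.\label{b2}
\end{align}
If $n_0\not\equiv0$ and $\bar n_0$ is its mean, then $n(t)\to\bar n_0$ in every $L^r(\Omega)$, $r<\infty$, and $(c,u)(t)\to0$ in $W^{1,\infty}(\Omega)$ as $t\to\infty$.
\end{theorem}

For $p>2$, \cite[Theorem 1.1]{Jin26} provides a global bounded strong solution if, in addition, $\nabla n_0^{1-1/p}\in L^p(\Omega)$. The two results together give the whole range.

\begin{corollary}
Let $p>1$ and let Assumption \ref{H} hold. If $p>2$, assume also $\nabla n_0^{1-1/p}\in L^p(\Omega)$. Then \eqref{main}--\eqref{bc} has a global bounded strong solution.
\end{corollary}

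\begin{remark}
The proof of Theorem \ref{thm} does not use the theorems of \cite{Jin26,SWY1,SWY2}. It applies to every strong solution, but it gives no explicit bound, and we do not address uniqueness. The condition $\partial_\nu c_0=0$ is necessary for \eqref{b2}.
\end{remark}

\section{The local problem and preliminaries}

From now on $1<p\le2$. Replacing $c$ by $\chi c$, we assume $\chi=1$.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$, $\Omega_T=\Omega\times(0,T)$, $p'=p/(p-1)\ge2$, and $\avg_E$ is the mean over $E$.
\item A \emph{strong solution} on $[0,T]$ has $n,c\ge0$, $n\in L^\infty(\Omega_T)\cap H^1(\Omega_T)\cap L^\infty(0,T;W^{1,p})$, $\fl(\nabla n)\in L^2(0,T;H^1)$, and $c,u\in W^{2,1}_r(\Omega_T)$, $\nabla\pi\in L^r(\Omega_T)$ for all $r<\infty$. It satisfies \eqref{main} almost everywhere and \eqref{bc} in the sense of traces.
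\item For $w>0$, $\mathcal Lw=\Delta w+|\nabla w|^2/w$ and $\mathcal D(w)=|D^2w|^2+|\nabla w|^4/w^2$.
\end{itemize}

We use maximal $L^r$ regularity for linear parabolic equations \cite{LSU} and for the Stokes system \cite{GS}, and the embedding of $W^{2,1}_r$, $r>5$, into functions with H\"older continuous gradient. We also use three standard facts.
\begin{itemize}
\item[(F1)] If $\mu\ge0$ is nonincreasing and $(h-k)^s\mu(h)\le B\mu(k)^{1+\gamma}$ for $h>k\ge k_0$, where $s,\gamma>0$, then $\mu(k_0+d)=0$ for $d^s=C_{s,\gamma}B\mu(k_0)^\gamma$ (Stampacchia).
\item[(F2)] If $|\{y\ne0\}|\le|\Omega|/2$, then $\|y\|_{3p/(3-p)}\le C\|\nabla y\|_p$.
\item[(F3)] If $g\in C^2(\overline\Omega)$ and $\partial_\nu g=0$, then $\partial_\nu|\nabla g|^2\le K_\Omega|\nabla g|^2$ on $\partial\Omega$ \cite[Lemma 4.2]{MS}.
\end{itemize}

\begin{lemma}\label{CM}
Let $v\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ be a weak solution of the homogeneous Neumann problem with $\Delta_pv\in L^2(\Omega)$. Then
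\[
\|\fl(\nabla v)\|_{H^1}\le C\|\Delta_pv\|_2,\qquad \|\nabla v\|_{2p}^{2p}\le C\|v\|_\infty^2\|\Delta_pv\|_2^2 .
\]
\end{lemma}

\pf The first estimate is due to Cianchi and Maz'ya \cite[Theorem 2.4]{CM}. Put $\fl=\fl(\nabla v)$ and $m=\min\{|\fl|,L\}^{p'}$. The field $m\fl\in H^1$ is tangential on $\partial\Omega$, and $|\nabla\cdot(m\fl)|\le Cm|D\fl|$. Hence
\[
\int_\Omega m^2\le\int_\Omega m\fl\cdot\nabla v\le C\|v\|_\infty\|m\|_2\|D\fl\|_2 .
\]
Let $L\to\infty$, noting that $|\fl|^{p'}=|\nabla v|^p$. \qed

\begin{lemma}[local existence]\label{local}
There is a non-extendable strong solution on some interval $[0,T_{\max})$. It satisfies $\|n(t)\|_1=\|n_0\|_1$ and $0\le c\le\|c_0\|_\infty$. If $n$ is bounded on $\Omega\times(0,T_{\max})$, then $T_{\max}=\infty$ and \eqref{b1}--\eqref{b2} hold.
\end{lemma}

\pf Let $T\le1$, $k_0=\|n_0\|_\infty$, and
\[
\mathcal K=\{\tilde n\in L^2(\Omega_T):\ 0\le\tilde n\le k_0+1,\ \|\nabla\tilde n\|_{L^2(\Omega_T)}\le1\}.
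\]
Given $\tilde n\in\mathcal K$, solve the equations for $u$ and then $c$ with $\tilde n$ in place of $n$, and put $F=\tilde n(u+\nabla c)$. Then $F\cdot\nu=0$ and $\|F\|_{L^\infty(\Omega_T)}+\|\nabla\cdot F\|_{L^2(\Omega_T)}\le C$, independently of $T$ and $\tilde n$. The Neumann operator $-\Delta_p$ is the subdifferential of $\frac1p\|\nabla\cdot\|_p^p$ in $L^2(\Omega)$. By \cite[Theorem 3.6 and Lemma 3.3]{Brezis}, the problem $n_t-\Delta_pn=-\nabla\cdot F$, $n(0)=n_0$, has a unique solution with $n_t,\Delta_pn\in L^2(\Omega_T)$, and
\begin{equation}\label{en}
\frac1p\frac d{dt}\|\nabla n\|_p^p+\|\Delta_pn\|_2^2=\int_\Omega\Delta_pn\,\nabla\cdot F .
\end{equation}
For $k\ge k_0$, testing with $y=(n-k)_+$ gives
\[
\sup_t\|y\|_2^2+\iint|\nabla y|^p\le C\mu(k),\qquad \mu(k)=|\{n>k\}|\le T|\Omega| .
\]
The case $k=k_0$ shows that $|\{n(t)>k_0+\frac12\}|\le CT$. For small $T$ and $k\ge k_0+\frac12$, (F2) and H\"older's inequality therefore give $\iint y^{5p/3}\le C\mu(k)^{1+p/3}$. By (F1), $n\le k_0+1$ if $T$ is small. In the same way $-n\le k_0+1$.

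Now \eqref{en} and Lemma \ref{CM} bound $\nabla n$ in $L^{2p}(\Omega_T)$. Since $2p>2$, the map $\tilde n\mapsto n_+$ sends $\mathcal K$ into itself for small $T$. Its image is bounded in $H^1(\Omega_T)$. It is continuous in $L^2(\Omega_T)$, because $F$ depends continuously on $\tilde n$ in that norm and, by monotonicity, $\|n_1-n_2\|_2^2\le2\iint|F_1-F_2||\nabla(n_1-n_2)|$. Schauder's theorem gives a fixed point. There $F=0$ on $\{n<0\}$, so testing with $n_-$ gives $n\ge0$. This is a strong solution, and Zorn's lemma gives a non-extendable one. The mass identity and the bound for $c$ follow by integration and the maximum principle.

Suppose $n$ is bounded. The exponential decay of the Stokes semigroup bounds $\|u\|_\infty$ and $\|A^\beta u\|_2$. Maximal regularity with a cutoff in time then gives all the bounds for $c,u,\pi$ in \eqref{b1}--\eqref{b2}, on $(0,T_{\max})$. In \eqref{en} we have $|\nabla\cdot F|\le C(|\nabla n|+|\Delta c|)$. Lemma \ref{CM} and $2p>2\ge p$ yield
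\[
\frac d{dt}\|\nabla n\|_p^p+\|\nabla n\|_p^p+\|\Delta_pn\|_2^2\le C+C\|\Delta c\|_2^2 ,
\]
and the bounds for $n$ follow. If $T_{\max}$ were finite, $n(T_{\max})$ would lie in $L^\infty\cap W^{1,p}$, and $(c,u)(T_{\max})$ in the trace spaces of $W^{2,1}_r$. The construction above would then extend the solution. \qed

The next estimate is of Bernstein type. The power of $c$ in it will be essential.

\begin{lemma}\label{grad}
Let $0<t_*<T<T_{\max}$ and $N\ge\max\{1,\|n\|_{L^\infty(\Omega_T)}\}$. Then $\|u\|_{L^\infty(\Omega_T)}\le CN^{3/8}$. If $N\ge N_0$, then also
\begin{equation}\label{g78}
|\nabla c|\le CN^{1/2}c^{7/8}\quad\text{in }\Omega\times[t_*,T].
\end{equation}
Here $C$ and $N_0$ depend only on the data and $t_*$.
\end{lemma}

\pf Since $\frac85>\frac32$, the Stokes semigroup estimates give $\|u\|_\infty\le C+C\sup_t\|n\|_{8/5}\le CN^{3/8}$.

Let $m=\sqrt{8/7}$, and let $e^{s\Delta}$ be the Neumann heat semigroup. We first claim that
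\begin{equation}\label{bern}
|\nabla e^{s\Delta}g_0|\le Cs^{-1/2}\big(e^{s\Delta}|g_0|^m\big)^{1/m},\qquad 0<s\le1 .
\end{equation}
By linearity and approximation we may take $g=e^{s\Delta}g_0$ smooth and positive. For $G=g^{m-2}|\nabla g|^2$,
\[
(\partial_s-\Delta)G=-g^{m-2}\Big(2|D^2g|^2-4(2-m)\frac{D^2g(\nabla g,\nabla g)}g+(2-m)(3-m)\frac{|\nabla g|^4}{g^2}\Big).
\]
As $1<m<2$, this is at most $-C^{-1}g^{m-2}\mathcal D(g)$. Also $|\nabla G|^2\le CGg^{m-2}\mathcal D(g)$. Choose a smooth $\varrho\ge1$ on $\overline\Omega$ with $\partial_\nu\varrho\le-K_\Omega\varrho$. Then $(\partial_s-\Delta)(\varrho G)\le CG$, and $\partial_\nu(\varrho G)\le0$ by (F3). Since $(\partial_s-\Delta)g^m=-m(m-1)G$, the function $s\varrho G+Cg^m$ is a subsolution for large $C$. Thus $sG\le Ce^{s\Delta}g_0^m$, and Jensen's inequality $g\le(e^{s\Delta}g_0^m)^{1/m}$ gives \eqref{bern}.

We may assume $c_0\not\equiv0$, so that $c>0$ for $t>0$. Fix $t\in[t_*,T]$, take $N>1/t_*$, and use the time variable $s\in[0,1/N]$ measured from $t-1/N$. Put $g(s)=e^{s\Delta}c|_{s=0}$. Young's inequality and $|u|^2+n\le CN$ give
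\[
(\partial_s-\Delta)c^m\le CNc^m,\qquad (\partial_s+u\cdot\nabla-\Delta+n)g^m\le CNg^m .
\]
By comparison and the boundedness of $c$, we get $c^m\le Cg$ and $g^m\le Cc$. Let $K=\sup s^{1/2}|\nabla c|\,g^{-1/m}<\infty$. Then
\[
|nc+u\cdot\nabla c|\le C(N+N^{3/8}Ks^{-1/2})g^{1/m}.
\]
Duhamel's formula, \eqref{bern} and the semigroup property of $g$ give $K\le C+CN^{-1/8}K$. So $K\le C$ for large $N$. At $s=1/N$ we obtain $|\nabla c|\le CN^{1/2}g^{1/m}\le CN^{1/2}c^{1/m^2}$. \qed

The last lemma of this section is a form of \cite[Lemma 3.3]{Win12}.

\begin{lemma}\label{fisher}
If $0<w\in W^{2,4}_{\rm loc}(\R^3)$ and $0\le\eta\in C_c^\infty(\R^3)$, then
\[
\int\eta^6\mathcal D(w)\le C\int\eta^6\Delta w\,\mathcal Lw+C\int\eta^4|\nabla\eta|^2|\nabla w|^2 .
\]
If $0<w\in C^2(\overline\Omega)$ and $\partial_\nu w=0$, then $\int_\Omega\mathcal D(w)\le C\int_\Omega\Delta w\,\mathcal Lw+C\int_\Omega|\nabla w|^2$.
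\end{lemma}

\pf Put $B=D^2w-\nabla w\otimes\nabla w/w$ and $W=|\nabla w|^2\nabla w/w$. Then
\begin{align*}
\Delta w\,\mathcal Lw&=|B|^2+\nabla\cdot(\Delta w\nabla w-D^2w\nabla w+W),\\
\nabla\cdot W&=\frac{|\nabla w|^2\operatorname{tr}B+2B(\nabla w,\nabla w)}w+\frac{2|\nabla w|^4}{w^2}.
\end{align*}
The second identity gives $\mathcal D(w)\le C|B|^2+3\nabla\cdot W$. Both vector fields are bounded by $C|\nabla w|\mathcal D(w)^{1/2}$, so the first claim follows by integration and Young's inequality. On $\Omega$ the only boundary term is a multiple of $\int_{\partial\Omega}\partial_\nu|\nabla w|^2$. By (F3) and the trace inequality it is at most $\eps\|D^2w\|_2^2+C_\eps\|\nabla w\|_2^2$. \qed

\section{A Liouville theorem and the proof of Theorem \ref{thm}}

The key result of the paper is the following.

\begin{proposition}[Liouville theorem]\label{liouville}
Let $\kappa\in\{0,1\}$, and let $n,c\ge0$ be bounded functions on $\R^3\times(-\infty,0)$ that solve \eqref{lim} in the sense of distributions. Then $c$ is constant and $nc=0$.
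\end{proposition}

The second equation gives $c\in W^{2,1}_r$ on bounded cylinders for all $r<\infty$, so the first equation makes sense. If $\kappa=1$, the solution is smooth by the usual bootstrap. We may assume $M:=\sup c>0$. Then $c>0$ for all $t\le0$, since $c(t)$ lies between $e^{-\|n\|_\infty(t-s)}e^{(t-s)\Delta}c(s)$ and $e^{(t-s)\Delta}c(s)$ for $s<t$. Put
\[
f=nc,\qquad \sigma=ne^c,\qquad w=\sqrt c .
\]
Until the proposition is proved, \emph{constants depend only on $M$} and on indicated parameters, and not on $\|n\|_\infty$. We may therefore use the scaling $(n,c)\mapsto(\lambda^2n,c)(\lambda x,\lambda^2t)$ freely.

Let $Q_R=B_R\times(-R^2,0)$. For $z=(x,t)$ let $P_r(z)=B_r(x)\times(t-r^2,t+r^2)$, the ball of the parabolic metric $d$. Define the scale-invariant quantities
\[
V(R)=\avg_{Q_R}(M-c),\qquad Y(R)=\avg_{Q_R}|c-\avg_{Q_R}c|^2\le MV(R),
\]
\[
\Xi(R)=R^{-3}\iint_{Q_R}\min\{R^2n,1\}^{8/5}f,\qquad
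X(R)=\begin{cases}\Xi(R)^{10/13},&\kappa=0,\\ R^{-3}\iint_{Q_R}n,&\kappa=1,\end{cases}
\]
and $Z=X+Y$. Testing $(\partial_t-\Delta)(M-c)=f$ with cutoff functions gives
\begin{equation}\label{cons}
\iint_{Q_R}f\le CR^3,\qquad \iint_{U'}f\le C_{U',U}\iint_U(M-c)\quad\text{for open }U'\Subset U .
\end{equation}

Let $\Gamma$ be the heat kernel, and let $*$ denote space-time convolution. In Duhamel's formula for $M-c$ from time $s$, the caloric part decreases as $s\to-\infty$ to a bounded ancient caloric function. This limit is constant, and it is zero because $\inf(M-c)=0$. Hence $M-c=\Gamma*f$. In particular,
\begin{equation}\label{pot}
0\le\Gamma*(f\one_E)\le M-c\le M\quad\text{for every measurable }E .
\end{equation}
Recall that $\Gamma\in L^q_{\rm loc}$ for $q<\frac53$ and $\nabla\Gamma\in L^q_{\rm loc}$ for $q<\frac54$.

Fix $z_0=(x_0,t_0)$ and $\tau\in(0,1)$. We have $e^{(t_0-s)\Delta}(M-c(s))(x_0)\le M-c(z_0)$ for $s<t_0$. Using this for $-R^2<s<-\tau R^2$ gives $\limsup_{R\to\infty}V(R)\le\tau M+C_\tau(M-c(z_0))$. Since $z_0$ and $\tau$ are arbitrary,
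\begin{equation}\label{V0}
V(R)\to0\quad\text{as }R\to\infty .
\end{equation}

Let $\kappa=0$. The field $\nabla c$ lies in $L^1_{\rm loc}(W^{1,1}_{\rm loc})$. By the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}, the spatial mollifications of $n$ solve the first equation up to an error that tends to zero in $L^1_{\rm loc}$. So the chain rule is valid. For $\beta\in C^1$ and $g(\sigma)=\sigma\beta'(\sigma)-\beta(\sigma)$, the terms containing $\Delta c$ cancel, and we get
\begin{equation}\label{ren}
\partial_t\big(e^{-c}\beta(\sigma)\big)+\nabla\cdot\big(e^{-c}\beta(\sigma)\nabla c\big)+e^{-c}g(\sigma)\big(f-|\nabla c|^2\big)=0 .
\end{equation}
This also holds for $\beta=(\sigma-k)_+$ with $g=k\one_{\{\sigma>k\}}$, by approximating $\beta'$ with $\min\{1,(\sigma-k)_+/\eps\}$.

The next two lemmas replace the missing diffusion.

\begin{lemma}[consumption at high density]\label{level}
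Let $\kappa=0$. There is $C_1$ with the following property. For each $L\ge2$ there is $\delta\in(0,M/2)$ such that, if $P_r(z)\subset\{t<0\}$ and $\avg_{P_r(z)}(M-c)\le\delta$, then
\[
\iint_{P_{r/2}(z)\cap\{\sigma>Lr^{-2}\}}f\le\frac{C_1}L\iint_{P_r(z)\cap\{\sigma>r^{-2}\}}f .
\]
\end{lemma}

\pf Take $r=1$ and write $P_\rho=P_\rho(z)$. Put
\[
\mu=f\one_{P_{3/4}\cap\{\sigma>1\}},\qquad D=\iint\mu,\qquad v=\Gamma*\mu,\qquad h=M-c-v .
\]
By \eqref{cons}, $D\le C\delta$. Below, $o(D)$ denotes a term bounded by $\eps(L,\delta)D$, where $\eps(L,\delta)\to0$ as $\delta\to0$ for fixed $L$. Constants $C$ do not depend on $L$.

By \eqref{pot}, $0\le v,h\le M$. In $P_{3/4}$ we have $h_t-\Delta h=f\one_{\{\sigma\le1\}}\le1$, and both $h$ and this right-hand side have $L^1$ norm at most $C\delta$. The interior $W^{2,1}_6$ estimate gives $h+|\nabla h|\le C\delta^{1/6}$ in $P_{2/3}$. Young's convolution inequality and the energy identity for $v$ give
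\[
\iint_{P_1}\big(v^2+v^{3/2}\big)\le CD^{3/2},\qquad \iint_{P_1}|\nabla v|^{6/5}\le CD^{6/5},\qquad \iint_{P_1}|\nabla v|^2\le MD .
\]
For small $\delta$ we have $c\ge M/2$ on $P_{2/3}\cap\{v\le M/4\}$. Since $n\ge e^{-M}$ when $\sigma>1$, it follows that $|P_{2/3}\cap\{\sigma>1\}|\le CD$.

Let $b=(n-e^{-c})_+-(n-Le^{-c})_+$, so that $0\le b\le\min\{n,L\}\one_{\{\sigma>1\}}$. Choose $\varphi\in C_c^\infty(P_{2/3})$ with $0\le\varphi\le1$ and $\varphi=1$ on $P_{1/2}$. Subtract the identities \eqref{ren} for the levels $1$ and $L$, and test with $\varphi$:
\[
L\iint_{\{\sigma>L\}}\varphi e^{-c}(f-|\nabla c|^2)=\iint_{\{\sigma>1\}}\varphi e^{-c}(f-|\nabla c|^2)-\iint b(\varphi_t+\nabla c\cdot\nabla\varphi).
\]
The right-hand side is at most $D+C\iint_{P_{2/3}}b(1+|\nabla v|)$. Where $v\le M/4$ and $|\nabla v|\le1$, we have $b\le C\mu$. Elsewhere $b(1+|\nabla v|)\le CL(v^{3/2}+|\nabla v|^{6/5})$. So the right-hand side is at most $CD+o(D)$.

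On the left, $e^{-c}=e^{v+h-M}$ and $\nabla c=-\nabla v-\nabla h$. By the bounds above, the integral there is at least
\begin{equation}\label{brk}
e^{-M}\Big(\iint_{\{\sigma>L\}}\varphi e^v\mu-\iint\varphi e^v|\nabla v|^2\Big)-o(D).
\end{equation}
Since $(\partial_t-\Delta)(e^v-1-v)=(e^v-1)\mu-e^v|\nabla v|^2$ and $0\le e^v-1-v\le Cv^2$,
\[
\iint\varphi e^v|\nabla v|^2=\iint\varphi(e^v-1)\mu+o(D).
\]
On $\{\sigma\le L\}$ we have $\mu\le L$. That set therefore contributes at most $C\|v\|_{L^2(P_1)}(LD)^{1/2}=o(D)$ to the last integral. Thus the bracket in \eqref{brk} equals $\iint_{\{\sigma>L\}}\varphi\mu$ up to $o(D)$. We conclude that $L\iint_{\{\sigma>L\}}\varphi\mu\le CD+o(D)$, and we take $\delta$ small. \qed

\begin{lemma}[time slices without holes]\label{good}
Let $\kappa=0$. There is $\eps_0>0$ such that, if $V(4)\le\eps_0$, then $c\ge M/2$ on $B_2\times G$ for some set $G\subset(-4,-2)$ with $|G|\ge1$.
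\end{lemma}

\pf Write $V=V(4)$. Let $\theta\le\frac14$ be chosen below, let $r_j=\theta^j$, and let $\delta$ correspond to $L=\theta^{-2}$ in Lemma \ref{level}. For $j\ge0$ define
\begin{gather*}
K_j=\{z\in\overline B_2\times[-4,-2]:\ \avg_{P_{r_i}(z)}(M-c)\le\delta\ \text{ for }0\le i<j\},\\
U_j=\bigcup_{z\in K_j}P_{r_j}(z),\qquad f_j=f\one_{U_j\cap\{\sigma>r_j^{-2}\}} .
\end{gather*}
Since $U_0\Subset Q_4$, \eqref{cons} gives $\iint_{U_0}f\le CV$.

Take a maximal $r_j/4$-separated subset $\{z_l\}$ of $K_{j+1}$. The cylinders $P_{r_j/2}(z_l)$ cover $U_{j+1}$. The cylinders $P_{r_j}(z_l)$ lie in $U_j$, and their overlap is bounded by an absolute constant. Lemma \ref{level} gives $\iint f_{j+1}\le C_2\theta^2\iint f_j$, with $C_2$ independent of $\theta$. Fix $\theta$ so that $C_2\theta^{1/4}\le1$. Then $\iint f_j\le CVr_j^{7/4}$, and so
\[
F:=\sum_{j\ge0}r_j^{-3/2}f_j\qquad\text{satisfies}\qquad\iint F\le CV .
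\]
By the Hardy--Littlewood maximal inequality in time, there is $G\subset(-4,-2)$ with $|G|\ge1$ such that
\[
\int_{t-r^2}^{t+r^2}\!\int_{\R^3}F\le CVr^2\qquad\text{for all }t\in G,\ r>0 .
\]

Fix $z\in B_2\times G$. We show by induction that $z\in K_j$ for all $j$; the case $j=0$ is clear. Suppose $z\in K_j$ and $r_j\le r\le1$. Let $i$ be the largest index with $r_i\ge r^{5/6}$. Then $i\le j$ and $P_r(z)\subset U_i$. On $U_i$ we have $f\le r_i^{-2}+r_i^{3/2}F$. Therefore
\[
r^{-3}\iint_{P_r(z)}f\le Cr^{1/3}+CVr^{1/4}\le Cr^{1/4}.
\]
The left side is also at most $CVr^{-3}$. Interpolating, it is at most $CV^{1/26}r^{1/8}$.

The function $M-c-\Gamma*(f\one_{P_1(z)})$ is caloric in $P_1(z)$ and lies between $0$ and $M-c$. So it is at most $CV$ in $P_{1/2}(z)$. Moreover, $\avg_{P_r(z)}\Gamma(\cdot-z')\le C\max\{r,d(z,z')\}^{-3}$. Hence
\[
\avg_{P_{r_j}(z)}(M-c)\le CV+C\sum_{i=0}^jr_i^{-3}\iint_{P_{r_i}(z)}f\le CV^{1/26}.
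\]
This is at most $\delta$ if $\eps_0$ is small, so $z\in K_{j+1}$. Letting $j\to\infty$ gives $M-c(z)\le\delta<M/2$. \qed

We take $\eps_0\le M/2$ and, when $V(4)\le\eps_0$, fix a cutoff function adapted to $G$. If $\kappa=1$, we simply put $G=(-4,-2)$. Let $\eta_1\in C_c^\infty(B_2)$ satisfy $0\le\eta_1\le1$ and $\eta_1=1$ on $B_1$, and set
\[
\eta(x,t)=\eta_1(x)\,\frac{|G\cap(-\infty,t)|}{|G|}\qquad(t<0).
\]
Then $\eta=1$ in $Q_1$, $\eta=0$ outside $Q_2$, and $0\le\eta_t\le1$. The point of this choice is that
\begin{equation}\label{etat}
\eta_t\le\frac{2c}M\qquad\text{if }\kappa=0 .
\end{equation}

The next lemma localizes the entropy of \cite{DLM,Win12}. For $\kappa=1$, compare \cite{SWY1,SWY2}.

\begin{lemma}[local entropy]\label{entropy}
If $V(4)\le\eps_0$, then $\|\eta^3\nabla w\|_{L^{10/3}}^2\le CZ(4)$. Moreover,
\[
\iint\eta^6n^2c\le CZ(4)\quad\text{if }\kappa=0,\qquad\qquad \|\eta^6n\|_{L^{5/3}}\le CZ(4)\quad\text{if }\kappa=1 .
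\]
\end{lemma}

\pf Write $X,Y$ for $X(4),Y(4)$. Let $\varphi=\eta^6$, $k>0$, $\ell=\log(1+n/k)$ and $H(n)=(n+k)\ell-n$. Then $0\le H\le n\ell$ and $nH'-H=n-k\ell$. From the first equation, and from $w_t=\mathcal Lw-nw/2$, we obtain
\begin{align*}
&\frac d{dt}\int\varphi H+\kappa\int\varphi\frac{|\nabla n|^2}{n+k}
=-\int\varphi(n-k\ell)\Delta c+\int H(\varphi_t+\kappa\Delta\varphi+\nabla c\cdot\nabla\varphi),\\
&2\frac d{dt}\int\varphi|\nabla w|^2+4\int\varphi\Delta w\,\mathcal Lw+2\int\varphi n|\nabla w|^2
=\int\varphi n\Delta c+2\int\varphi_t|\nabla w|^2-4\int w_t\nabla w\cdot\nabla\varphi .
\end{align*}
In the sum, the terms $\varphi n\Delta c$ cancel. We use Lemma \ref{fisher} and the bounds $|\Delta c|\le Cw\mathcal D(w)^{1/2}$, $|w_t|\le C\mathcal D(w)^{1/2}+nw$. We also use
\begin{equation}\label{interp}
\iint\eta^4|\nabla w|^2\le\eps\iint\varphi|D^2w|^2+C_\eps Y .
\end{equation}
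This follows by integrating by parts against $w-a$, where $a^2=\avg_{Q_4}c\ge M/2$, since $|w-a|\le|c-a^2|/a$. Young's inequality now gives $E\le C(Y+\mathcal R)$, where
\begin{align*}
E&=\operatorname*{ess\,sup}_t\int\varphi(H+|\nabla w|^2)+\iint\varphi\Big(|D^2w|^2+n|\nabla w|^2+\kappa\frac{|\nabla n|^2}{n+k}\Big)+\iint\eta^4|\nabla w|^2,\\
\mathcal R&=\iint\Big(\eta^5n(1+\ell)w|\nabla w|+n\ell(\eta^5\eta_t+\kappa\eta^4)+\varphi k^2\ell^2c\Big).
\end{align*}
The parabolic Sobolev inequality gives $\|\eta^3\nabla w\|_{L^{10/3}}^2\le CE$.

\emph{The case $\kappa=0$.} Take $k=1$. Since $\Xi\le C$ by \eqref{cons}, H\"older's inequality on $\{n\le1\}$ gives $\iint_{Q_4}\min\{n,1\}f\le CX$. Also $(\ell^2+\ell^4)c\le C\min\{n,1\}f$. By \eqref{etat} and Young's inequality,
\begin{align*}
\eta^5\eta_tn\ell&\le\eps\varphi n^2c+C_\eps\ell^2c,\\
\eta^5nw|\nabla w|&\le\eps\varphi n^2c+C_\eps\eta^4|\nabla w|^2,\\
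\eta^5n\ell w|\nabla w|&\le\eps\varphi n|\nabla w|^2+\eps\varphi n^2c+C_\eps\ell^4c .
\end{align*}
With $E'=E+\iint\varphi n^2c$ and \eqref{interp}, this yields $\mathcal R\le\eps E'+C_\eps(X+Y)$ for every $\eps>0$. Next test \eqref{ren} with $\varphi$, taking $\beta=H$. Here $g(\sigma)=\sigma-\log(1+\sigma)$ lies between $\frac14\sigma\one_{\{\sigma>1\}}$ and $\sigma$, and $H(\sigma)\le Cn\ell$. Hence $\iint\varphi n^2c\le C(X+E+\mathcal R)$. Altogether $E'\le C(X+Y+\mathcal R)$, and so $E'\le C(X+Y)$.

\emph{The case $\kappa=1$.} Take $k>X$ and put $m=1+n/k$, so that $\iint_{Q_4}m\le C$ and $m\le C(1+H/k)$. The parabolic Sobolev inequality for $\eta^3\sqrt m$ gives $\|\varphi m\|_{L^{5/3}}\le C(1+E/k)$. By H\"older's inequality,
\[
\iint\eta^4m^{5/4}\le\|\varphi m\|_{L^{5/3}}^{5/8}\|m\|_{L^1(Q_4)}^{5/8}\le C(1+E/k)^{5/8}.
\]
Now $n(1+\ell)^2\le Ckm^{5/4}$, and $\iint\varphi k^2\ell^2c\le k\iint_{Q_4}f\le Ck$. Thus
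\[
\mathcal R\le\eps E+C_\eps k(1+E/k)^{5/8}+Ck\le2\eps E+C_\eps k .
\]
It follows that $E+\|\varphi n\|_{L^{5/3}}\le C(k+Y)$. Let $k\downarrow X$. \qed

\begin{lemma}\label{small}
$Z(R)\to0$ as $R\to\infty$.
\end{lemma}

\pf By \eqref{V0} it suffices to treat $X$. For large $R$, rescale $Q_R$ to $Q_1$ and write $V=V(4)\le\eps_0$. For $\tau\in(0,1)$ let $S=Q_1\cap(\{t>-\tau\}\cup\{c<M/2\})$. Then $|S|\le C(\tau+V)$, and $\iint_{Q_1\setminus S}n\le C_\tau V$ by \eqref{cons}.

If $\kappa=0$, then $Z(4)\le C$, and Lemma \ref{entropy} bounds $f$ in $L^2(Q_1)$. So $\Xi(1)\le C_\tau V+C(\tau+V)^{1/2}$, which proves the claim.

If $\kappa=1$, the same lemma gives $X(1)\le C_\tau V+C(\tau+V)^{2/5}(1+X(4))$. In the original variables, for each $\eps<1/16$ we have $X(R)\le\eps(1+X(4R))$ for all large $R$. Since $n$ is bounded, $X(4^jR)=O(16^j)$. Iterating gives $X(R)\le\eps/(1-\eps)$ for all large $R$. \qed

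\begin{lemma}[decay]\label{decay}
If $\eps_0$ is small enough, $V(R)\le\eps_0$, $Z(R)\le1$ and $0<\theta\le\frac18$, then
\[
X(\theta R)\le C\theta^{2/13}X(R)+C_\theta Z(R)^{40/39},\qquad Y(\theta R)\le C\theta^2Y(R)+C_\theta X(R).
\]
\end{lemma}

\pf Take $R=4$ and $\rho=4\theta$, and omit the argument $4$. Let $v=\Gamma*(f\one_{Q_4})$. The function $M-c-v$ is caloric in $Q_4$ and lies between $0$ and $M-c$. It is therefore at most $C\eps_0\le M/4$ in $Q_2$.

If $\kappa=1$, then $\iint_{Q_4}v^2\le M\iint_{Q_4}v\le CX$. If $\kappa=0$, split $v=v_1+v_2$ according to whether $n\le1$ or $n>1$ in the source. Since $\Gamma\in L^{13/8}_{\rm loc}$,
\begin{equation}\label{v12}
\|v_1\|_{L^\infty(Q_4)}\le C\|f\one_{\{n\le1\}}\|_{L^{13/5}(Q_4)}\le CX^{1/2},\qquad \|v_2\|_{L^{3/2}(Q_4)}\le C\Xi .
\end{equation}
As $v_2\le M$ and $\Xi\le X$, we again have $\iint_{Q_4}v^2\le CX$. The interior estimates for the caloric function $c+v$ now give the inequality for $Y$.

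\emph{The case $\kappa=1$.} Lemma \ref{entropy} gives $\|n\nabla c\|_{L^1(Q_1)}\le CZ^{3/2}$. In $Q_1$, the function $n$ differs from a caloric function by $-\nabla\cdot\big(\Gamma*(n\nabla c\,\one_{Q_1})\big)$, whose $L^1(Q_1)$ norm is at most $CZ^{3/2}$. Hence $X(\rho)\le C\rho^2X+C_\rho Z^{3/2}$.

\emph{The case $\kappa=0$.} By \eqref{v12}, $|Q_2\cap\{c<M/2\}|\le C\Xi^{3/2}\le CZ^{5/3}$. Indeed, either $v_1\le M/8$, in which case $v_2>M/8$ on this set, or $\Xi$ is bounded below and the estimate is trivial. Put $S=Q_2\cap(\{c<M/2\}\cup\{|\nabla w|>1\})$. Lemma \ref{entropy} gives
\begin{equation}\label{bad}
\iint_S\eta^{10}|\nabla w|^2\le\iint\eta^{10}|\nabla w|^{10/3}+|Q_2\cap\{c<M/2\}|\le CZ^{5/3}.
\end{equation}
Let $L=\rho^{-2}$ and $s=\min\{\sigma,L\}$. In \eqref{ren} take
\[
g(\sigma)=(s^{8/5}-1)_+,\qquad\beta(\sigma)=\sigma\int_1^\sigma\frac{g(\tau)}{\tau^2}\,d\tau .
\]
Then $0\le g,\beta\le C\sigma s^{3/5}\one_{\{\sigma>1\}}$, with $C$ independent of $L$. Test with $\eta^{10}$, and use \eqref{etat} and $\iint_{Q_4\cap\{\sigma>1\}}f\le C\Xi$. This gives
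\[
J:=\iint_{\{\sigma>1\}}\eta^{10}s^{8/5}f\le C\Xi+C\iint\eta^9\beta c+C\iint\big(\eta^9\beta|\nabla c|+\eta^{10}g|\nabla c|^2\big).
\]
The first integrand on the right is at most $C\eta^9s^{3/5}f\one_{\{\sigma>1\}}$, and so is the second one outside $S$. On $S$, the second is at most
\[
C_L\big(\eta^3nw\cdot\eta^5|\nabla w|+\eta^{10}|\nabla w|^2\big),
\]
whose integral is at most $C_LZ^{4/3}$ by Lemma \ref{entropy} and \eqref{bad}. Since $\eta^9s^{3/5}\le\eps\eta^{10}s^{8/5}+C_\eps$, we obtain $J\le C\Xi+C_LZ^{4/3}$. Adding the region $\{\sigma\le1\}$, we find
\[
\Xi(\rho)=\rho^{1/5}\iint_{Q_\rho}\min\{n,L\}^{8/5}f\le C\rho^{1/5}\Xi+C_\rho Z^{4/3}.
\]
Raise this to the power $10/13$. \qed

\noindent{\it\bfseries Proof of Proposition \ref{liouville}.}
Fix $\theta$ so that $C\theta^{2/13}\le\frac14$ in Lemma \ref{decay}. We may assume $C_\theta\ge1$. Put $W=X+Y/(4C_\theta)$. There is $\eps_1>0$ such that
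\[
V(R)\le\eps_0,\quad W(R)\le\eps_1\qquad\Longrightarrow\qquad W(\theta R)\le\tfrac34W(R).
\]
Also $|V(\theta R)-V(R)|\le CY(R)^{1/2}\le CW(R)^{1/2}$. By \eqref{V0}, Lemma \ref{small} and induction, every sufficiently large $R$ therefore satisfies, for all $j\ge0$,
\[
W(\theta^jR)\le(\tfrac34)^jW(R),\qquad V(\theta^jR)\le V(R)+CW(R)^{1/2}\le\eps_0 .
\]
Given $R_0>0$, take $R=\theta^{-j}R_0$ and let $j\to\infty$. Then $W(R_0)=0$. So $c$ is constant, and hence $nc=0$. \qed

\noindent{\it\bfseries Proof of Theorem \ref{thm}.}
Let $(n,c,u,\pi)$ be the solution of Lemma \ref{local}, and let $M=\|c_0\|_\infty$. Suppose that $n$ is unbounded, that is,
\[
N=N(T):=\|n\|_{L^\infty(\Omega_T)}\to\infty\quad\text{as }T\uparrow T_{\max}\le\infty .
\]
Fix $t_*\in(0,T_{\max})$. Constants may now depend on the data, on $p$ and on $t_*$, but not on $T$. Steps 1--3 derive a contradiction.

\medskip
\textbf{Step 1: the signal gradient is small.}
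We claim that there is $\omega=\omega(T)\to0$ such that
\begin{equation}\label{omega}
|\nabla c|\le\omega N^{1/2}c^{3/4}\quad\text{in }\Omega\times[t_*,T].
\end{equation}
By interpolation with \eqref{g78}, it suffices to show that $\sup_{\Omega\times[t_*,T]}|\nabla c|=o(N^{1/2})$.

Otherwise there are $T_j\uparrow T_{\max}$, $(x_j,t_j)\in\Omega\times[t_*,T_j]$ and $\gamma>0$ with $\lambda_j|\nabla c(x_j,t_j)|\ge\gamma$, where $\lambda_j=N(T_j)^{-1/2}$. Set
\[
(n_j,c_j,u_j)(y,s)=(\lambda_j^2n,\,c,\,\lambda_ju)(x_j+\lambda_jy,\,t_j+\lambda_j^2s),\qquad -t_j\lambda_j^{-2}<s\le0 .
\]
Then $0\le n_j\le1$, and $u_j\to0$ uniformly by Lemma \ref{grad}. With $\kappa_j=\lambda_j^{3(2-p)}$,
\[
\partial_sn_j+\nabla\cdot\big(n_j(u_j+\nabla c_j)\big)=\kappa_j\Delta_pn_j,\qquad \partial_sc_j+u_j\cdot\nabla c_j=\Delta c_j-n_jc_j .
\]
Along a subsequence, the rescaled domains converge smoothly to $\R^3$ or to a half-space. The local $W^{2,1}_r$ estimates for $c_j$ are uniform up to the boundary and up to $s=0$. Along a further subsequence, $c_j\to c_\infty$ and $\nabla c_j\to\nabla c_\infty$ locally uniformly, and $n_j\rightharpoonup n_\infty$ weakly-$*$.

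Test the first equation with $n_j\zeta^2$, where $0\le\zeta\le1$ is a cutoff function that need not vanish on the boundary. After an integration by parts, the drift terms are bounded by the local $L^1$ norms of $u_j$, $\nabla c_j$ and $\Delta c_j$. Since $\zeta^{p'}\le\zeta^2$ and $\kappa_j\le1$, Young's inequality gives $\kappa_j\iint\zeta^2|\nabla n_j|^p\le C_\zeta$. If $p<2$, the flux $\kappa_j\fl(\nabla n_j)$ is thus $O(\kappa_j^{1/p})$ in $L^{p'}_{\rm loc}$, and tends to zero. If $p=2$, $\nabla n_j$ converges weakly in $L^2_{\rm loc}$.

Hence $(n_\infty,c_\infty)$ is a bounded weak solution of \eqref{lim}, with $\kappa=0$ or $\kappa=1$ respectively. In the half-space case it satisfies the no-flux conditions in the weak sense, and even reflection gives a solution in $\R^3$. Proposition \ref{liouville} now contradicts $|\nabla c_\infty(0,0)|\ge\gamma$. This proves \eqref{omega}.

\medskip
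\textbf{Step 2: contradiction for $1<p<2$.}
Let $\sigma=ne^c$ and $s=2+\frac p{2-p}$. For $k\ge N/4$ put $y=(\sigma-k)_+$ and $\beta(\sigma)=y^s$. The computation that gives \eqref{ren} now gives
\[
\frac d{dt}\int_\Omega e^{-c}y^s+\int_\Omega e^{-c}(\sigma\beta'-\beta)(nc-|\nabla c|^2)+\int_\Omega\beta''\,\nabla\sigma\cdot\fl(\nabla n)=0 .
\]
Take $T$ so close to $T_{\max}$ that $\sigma(t_*)\le N/4$ and, by \eqref{omega}, $|\nabla c|^2\le\frac12nc$ on $\{\sigma>N/4\}$ for $t_*\le t\le T$. On that set $n$ is comparable to $N$, and $\sigma\beta'-\beta\ge(s-1)\sigma y^{s-1}$. Since $\nabla\sigma=e^c(\nabla n+n\nabla c)$, we also have $\nabla\sigma\cdot\fl(\nabla n)\ge C^{-1}|\nabla\sigma|^p-C(n|\nabla c|)^p$. Therefore
\[
\frac d{dt}\int_\Omega e^{-c}y^s+\frac1C\int_\Omega\big(N^2y^{s-1}c+y^{s-2}|\nabla y|^p\big)\le C\int_\Omega y^{s-2}N^{3p/2}c^{p/2}.
\]
By the choice of $s$,
\[
y^{s-2}N^{3p/2}c^{p/2}=(N^2y^{s-1}c)^{p/2}N^{p/2}\le\eps N^2y^{s-1}c+C_\eps N^{s-2}\one_{\{y>0\}} .
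\]
Let $\mu(k)=\sup_{t_*\le t\le T}|\{\sigma(t)>k\}|$. Conservation of mass gives $\mu(k)\le C/N$. Applying (F2) to $y^{(s-2+p)/p}$, and using $y\le CN$, we get
\[
\int_\Omega y^s\le CN^{2-p}\int_\Omega y^{s-2+p}\le CN^{2-p}\mu(k)^{p/3}\int_\Omega y^{s-2}|\nabla y|^p .
\]
If $\mu(k)>0$, the function $I=\int_\Omega e^{-c}y^s$ thus satisfies
\[
I'+C^{-1}N^{p-2}\mu(k)^{-p/3}I\le CN^{s-2}\mu(k),\qquad I(t_*)=0 .
\]
Consequently $(h-k)^s\mu(h)\le CN^{s-p}\mu(k)^{1+p/3}$ for $h>k\ge N/4$. By (F1),
\[
n\le\sigma\le\frac N4+CN^{1-p/s}\quad\text{in }\Omega\times[t_*,T].
\]
For large $N$ this contradicts the definition of $N$.

\medskip
\textbf{Step 3: contradiction for $p=2$.}
Fix $t_0\in(t_*,T]$ and put $S=t_0-t_*$. Let $\psi_0>0$ be smooth, with $\partial_\nu\psi_0=0$ and $\int_\Omega\psi_0=1$. Solve the adjoint problem
\[
\psi_s=\Delta\psi+u\cdot\nabla\psi,\qquad\partial_\nu\psi=0,\qquad\psi|_{s=0}=\psi_0,\qquad 0<s<S,
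\]
where $n,c,u$ are evaluated at time $t_0-s$. Then $\psi$ is a positive classical solution with $\int_\Omega\psi=1$. Testing the equations for $c$ and $n$ with $\psi$ gives
\begin{equation}\label{dual}
\iint nc\,\psi\le M,\qquad\int_\Omega n(t_0)\psi_0\le\|n(t_*)\|_\infty+\iint n|\nabla c||\nabla\psi| .
\end{equation}
Put $\vartheta=\sqrt\psi$, $I=\int_\Omega|\nabla\vartheta|^2$ and $J=\int_\Omega|\nabla\vartheta|^4/\vartheta^2\ge I^2$. We have $\vartheta_s=\mathcal L\vartheta+u\cdot\nabla\vartheta$ and $|u|^2\le CN^{3/4}$. Testing with $-\Delta\vartheta$ and using Lemma \ref{fisher}, we find
\begin{equation}\label{IJ}
I'+C^{-1}J\le CN^{3/4}I,\qquad\text{and hence}\qquad I(s)\le C(s^{-1}+N^{3/4}).
\end{equation}
By \eqref{omega}, the times $s\le1/N$ contribute at most $C\omega N^{3/2}\int_0^{\min\{S,1/N\}}I^{1/2}\,ds\le C\omega N$ to the last integral in \eqref{dual}.

Suppose $S>1/N$. We have $\frac d{ds}\int_\Omega\psi\log\psi=-4I$. By the inequalities of Jensen and Sobolev,
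\[
-|\Omega|\le\int_\Omega\psi\log\psi\le\tfrac12\log\int_\Omega\psi^3\le C\log(2+I).
\]
Thus $\int_{1/N}^SI\le C\log N$. Then \eqref{IJ} gives $\int_{1/N}^SJ\le C(N+N^{3/4}\log N)\le CN$. By \eqref{omega}, $n|\nabla c|\le\omega N^{3/4}(nc)^{3/4}$. H\"older's inequality yields
\[
\int_{1/N}^S\!\int_\Omega n|\nabla c||\nabla\psi|\le2\omega N^{3/4}\Big(\iint nc\,\psi\Big)^{3/4}\Big(\int_{1/N}^SJ\Big)^{1/4}\le C\omega N .
\]
Since $\psi_0$ and $t_0$ are arbitrary, $N\le N(t_*)+C\omega N$. This is impossible for $T$ close to $T_{\max}$.

So $n$ is bounded for every $1<p\le2$. By Lemma \ref{local}, the solution is global and satisfies \eqref{b1}--\eqref{b2}.

\medskip
\textbf{Step 4: large time behavior.}
Testing the second equation with $1$ and with $c$ gives $\int_0^\infty\!\int_\Omega(nc+|\nabla c|^2)<\infty$. Since $n$ and $\nabla c$ are bounded and $p'\ge2$,
\[
\frac d{dt}\|n-\bar n_0\|_2^2+\|\nabla n\|_p^p\le C\|\nabla c\|_{p'}^{p'}\le C\|\nabla c\|_2^2 .
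\]
Also $\|n-\bar n_0\|_2^2\le C\|n-\bar n_0\|_p^p\le C\|\nabla n\|_p^p$. Hence $n(t)\to\bar n_0$ in $L^2$, and so in every $L^r$ with $r<\infty$.

The function $\int_\Omega c$ is nonincreasing, and $\bar n_0\int_\Omega c\le\int_\Omega nc+M\|n-\bar n_0\|_1$. If $\bar n_0>0$, it therefore tends to zero. Finally, $\bar n_0\nabla\phi$ is a gradient, so
\[
\frac d{dt}\|u\|_2^2+C^{-1}\|u\|_2^2\le C\|n-\bar n_0\|_2^2
\]
and $\|u(t)\|_2\to0$. By \eqref{b2}, $c(t)$ and $u(t)$ are bounded in $C^{1+\alpha}(\overline\Omega)$ for some $\alpha>0$. Both thus tend to zero in $W^{1,\infty}(\Omega)$. \qed

\end{document}
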